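# Teaching DNF Formulas with Concise Characteristic Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** A labeled sample is characteristic for a concept if the learner recovers the concept from it and from every correctly labeled extension of it. Can DNF formulas be taught to a polynomial time learner by characteristic samples of polynomial size? We show that the answer depends on the form of the hypothesis.

If the learner must output a DNF formula, they cannot be taught unless the polynomial hierarchy collapses to $\mathsf{BPP}^{\mathsf{NP}}$, however powerful the teacher is. This is essentially tight, because they can be taught if the hierarchy collapses to $\mathsf P^{\mathsf{NP}}$. If the learner may output a majority vote of DNF formulas, they can be taught: unconditionally to a learner with polynomial advice, and to a uniform learner under a standard derandomization hypothesis.

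The positive results come from a method for removing an $\mathsf{NP}$ oracle from a learner. The method also characterizes the classes of Boolean functions that can be taught when hypotheses are unrestricted.

## 1 Introduction

A concept that is hard to learn from random examples or from queries may be easy to learn from a helpful teacher. A model of teaching must, however, prevent the teacher from simply dictating the answer. The standard remedy is due to Gold [Gol78] in grammatical inference and to Goldman and Mathias [GM96] in learning theory. An adversary may add any correctly labeled examples to those of the teacher, and the learner must still identify the concept exactly.

A sample that survives all such additions is *characteristic*. A class is *identifiable in the limit using polynomial time and data* [dlH97], or *semi-poly T/L teachable* [GM96], if some polynomial time learner has characteristic samples of polynomial size for it.

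The main source of positive results in this model is query learning. A deterministic polynomial time algorithm that uses membership and equivalence queries can be converted into a teacher and a learner [GM96]. For DNF formulas no such algorithm is known. The equivalence query algorithms of Klivans and Servedio [KS04] and of Hellerstein et al. [HKSS12] take time $2^{\tilde O(n^{1/3})}$ and $2^{\tilde O(\sqrt n)}$ on formulas of polynomial size, the latter with DNF hypotheses.

Mathias [Mat97] taught DNF formulas by passing to a different, interactive model. Lee, Servedio and Wan [LSW06] showed that their average teaching dimension is small. To our knowledge, whether DNF formulas can be taught in the original model has been open since that model was introduced. This question is the subject of the paper.

Our starting point is the general study of characteristic samples by Angluin and Fisman [AF24, Section 3]. We use three ideas from it:

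- The majority vote algorithm [BF72] gives every class characteristic samples of small cardinality, if the learner is unbounded.
- A teacher may write text into its examples, provided the learner can discard the text planted by the adversary.
- A learner is tightly constrained by what it must do on the union of two samples.

We use the first two to build efficient learners, and the third to rule them out.

In Section 4 we show that if DNF formulas are identifiable with DNF hypotheses, then $\mathsf{PH}=\mathsf{BPP}^{\mathsf{NP}}$. Proper PAC learning of DNF formulas is $\mathsf{NP}$-hard [ABF+08, Fel09], and minimizing them is $\Sigma_2^p$-hard even approximately [Uma99]. Neither fact settles the question, because a teacher can supply both $\mathsf{NP}$ witnesses and a minimal formula. We show that the learner cannot tell the supplied formula from forgeries.

In Section 5 we show how the teacher can stand in for an $\mathsf{NP}$ oracle, even though examples have only $n$ bits and may be buried among exponentially many others. In Section 6 we combine this with majority votes. We prove that DNF formulas are identifiable by majority votes of DNF formulas, we prove a near converse to the negative result, and we characterize identifiability for general classes. Section 7 lists what remains open.

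The results for DNF formulas are summarized below. Hypothesis (D) is a circuit lower bound stated in Section 2. Under (D), the two collapses in the first row are equivalent.

| Hypotheses | Learner | Identifiable using polynomial time and data? |
|---|---|---|
| DNF | uniform | only if $\mathsf{PH}=\mathsf{BPP}^{\mathsf{NP}}$; yes if $\mathsf{PH}=\mathsf P^{\mathsf{NP}}$ |
| DNF | with advice | only if $\mathsf{PH}=\Sigma_3^p$ |
| majority votes of DNF | with advice | yes |
| majority votes of DNF | uniform | yes under (D) |

## 2 Preliminaries

**Classes and formulas.** A *class* $\mathbb C$ assigns to each $n\ge1$ and each binary string $c$ a function on $\{0,1\}^n$, whose values can be computed in time polynomial in $n+|c|$. We call $c$ a *representation* of that function. The size of $f$ is the least length of a representation of $f$. The elements of $\{0,1\}^n$ are called *points* and are ordered lexicographically.

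A *term* is a conjunction of literals, and it *covers* the points that satisfy it. A DNF formula is a disjunction of terms. The class $\mathbb{DNF}$ encodes a formula of $s$ terms by $2ns$ bits. A *majority vote* of a list of functions takes the value $1$ where more than half of them do.

**Tools.** We use the following published results.

**(T1) Uniform sampling** [BGP00]. Given a satisfiable circuit and $1^k$, a randomized polynomial time algorithm with a SAT oracle fails with probability at most $2^{-k}$, and otherwise returns a uniformly distributed satisfying input.

**(T2) Isolation** [VV86]. Given $1^a$, one can sample in polynomial time a system of affine equations over $\mathbb F_2$ with the following property. For every nonempty $Z\subseteq\{0,1\}^a$, exactly one element of $Z$ satisfies the system with probability at least $1/(8a)$.

**(T3) List decoding** [GS99]. Given $N$ distinct elements of $\mathbb F_q^2$, a degree $a\geq1$ and an integer $t>\sqrt{aN}$, one can find all polynomials of degree at most $a$ whose graphs contain at least $t$ of them. The algorithm is deterministic and takes time polynomial in $N$ and $q$.

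**(T4) Expanders** [GUV09]. For $2\le K\le2^k$ there is a bipartite graph with left side $\{0,1\}^k$, left degree $D=O((k\log K)^2)$, and at most $D^2K^2$ right vertices, in which every set $A$ of at most $K$ left vertices has at least $D|A|/2$ neighbors. The neighbors of a left vertex can be computed in time polynomial in $k$.

**(T5) Collapses.** If $\Sigma_2^p\subseteq\mathsf{BPP}^{\mathsf{NP}}$ then $\mathsf{PH}=\mathsf{BPP}^{\mathsf{NP}}$. If $\Sigma_2^p\subseteq\mathsf P^{\mathsf{NP}}/\mathrm{poly}$ then $\mathsf{PH}=\Sigma_3^p$. These are the theorems of Zachos [Zac88] and of Karp and Lipton [KL80], relativized to SAT.

**Derandomization.** Some statements refer to the following hypothesis.

> **(D)** There are $\delta>0$ and a language in $\mathsf E^{\mathsf{NP}}$ that, for all large $m$, requires SAT-oracle circuits of size $2^{\delta m}$ on inputs of length $m$.

By Klivans and van Melkebeek [KvM02], (D) gives a pseudorandom generator in the following form. A deterministic polynomial time algorithm with a SAT oracle maps $1^k$ to a list of $k$-bit strings. On this list, the acceptance frequency of every SAT-oracle circuit of size at most $k$ is within $1/10$ of its acceptance probability. In particular, (D) implies $\mathsf{BPP}^{\mathsf{NP}}=\mathsf P^{\mathsf{NP}}$.

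## 3 Notions of teachability

A *sample* is a set $T\subseteq\{0,1\}^n\times\{0,1\}$ in which no point has two labels. We write $|T|$ for its number of examples. It is *consistent* with $f$ if every point $x$ in it has label $f(x)$.

A *learner* is a deterministic algorithm that takes $1^n$ and $T$, and returns a hypothesis consistent with $T$. Hypotheses come from a class $\mathbb H$, which for us is DNF formulas, majority votes of DNF formulas, or circuits. Each of these contains the *default hypothesis*, the DNF formula with one term for each positive example of $T$, covering only that point. A learner *with advice* also receives a string that depends only on $n$ and $|T|$. Reading the advice counts toward its running time.

A sample $T_f$ consistent with $f$ is *characteristic* for $f$ and a learner $\mathbf L$ if $\mathbf L(T)$ represents $f$ whenever $T\supseteq T_f$ is consistent with $f$. The class $\mathbb C$ has *concise characteristic samples for* $\mathbf L$ if every $f$ of size $b$ has a characteristic sample with $\mathrm{poly}(n,b)$ examples.

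We say that $\mathbb C$ is *identifiable by* $\mathbb H$ if it has concise characteristic samples for a polynomial time learner with hypotheses in $\mathbb H$. This is identification in the limit using polynomial time and data. Unless advice is mentioned, the learner has none.

The following observation is called the key property of characteristic samples in [AF24].

**Lemma 3.1.** *If $T_f$ and $T_g$ are characteristic for distinct functions $f$ and $g$ and the same learner, then $f$ and $g$ differ on a point of $T_f\cup T_g$.*

*Proof.* Otherwise the union is consistent with both, and the output of the learner on it represents both. ∎

The definition places no bound on the teacher's computation, and for DNF formulas this is the interesting case. By Lemma 3.1, a formula $g$ is a tautology exactly when it is true on all points of $T_g\cup T_1$, where $1$ is the constant function. A polynomial time teacher would therefore give $\mathsf P=\mathsf{NP}$.

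## 4 Negative results for DNF hypotheses

In this section we prove the following.

**Theorem 4.1.** *If $\mathbb{DNF}$ is identifiable by $\mathbb{DNF}$, then $\mathsf{PH}=\mathsf{BPP}^{\mathsf{NP}}$. If it is identifiable by $\mathbb{DNF}$ with advice, then $\mathsf{PH}=\Sigma_3^p$.*

Let $\varphi(z,y)$ be a circuit, where $z\in\{0,1\}^a$ and $a\ge1$. Call $z$ a *solution* if $\varphi(z,y)=1$ for all $y$. Deciding whether a solution exists is $\Sigma_2^p$-complete.

The proof has two parts. In Sections 4.1–4.3 we construct an easily evaluated function $f$. It has a small DNF formula if $\varphi$ has a solution, and every DNF formula for it that is not huge reveals a short list containing a solution. In Section 4.4 we show how to obtain the solution from a learner without knowing the characteristic sample.

Codes were used for $\Sigma_2^p$-hardness of approximation by Umans [Uma99]. Isolation was combined with list decoding by Sivakumar [Siv99].

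### 4.1 Masking a circuit

We need to check a condition on $x$ by a CNF formula whose auxiliary variables are costly for a term to inspect. We combine the usual gate-by-gate encoding with a one-bit mask, as in the simplest case of private circuits [ISW03].

**Lemma 4.2.** *From a circuit $V(x,y)$ of fan-in two one can construct in polynomial time a CNF formula $\Gamma(x,w)$ with the following properties.*

1. *For every $x$, some $w$ satisfies $\Gamma(x,w)$ if and only if $V(x,y)=1$ for some $y$. Such a $w$ can be computed in polynomial time from $x$ and $y$.*
2. *If $\Gamma(x,w)$ holds, then so does $\Gamma(x,\bar w)$, where $\bar w$ is the bitwise complement of $w$.*

*Proof.* The variables $w$ consist of a mask $r$ and a variable $w_v$ for each gate and each $y$-input $v$. The value of such a node is defined as $w_v\oplus r$. The value of an $x$-input is the variable itself.

The formula says that each gate has the correct value and that the output has value $1$. Each of these conditions involves at most four variables, so it takes at most sixteen clauses. This gives (1). Complementing $w$ changes no value, which gives (2). ∎

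### 4.2 Constructing the target function

Fix an integer $\ell$ at least as large as $a$ and the size of $\varphi$, and a prime $q$ with $2a\ell<q\le4a\ell$. Let $U=\mathbb F_q^2$. For $z\in\{0,1\}^a$ and $j\in\mathbb F_q$, define the *curve*

$$C(z,j)=\Big\{\Big(\alpha,\ j+\sum_{i=1}^a z_i\alpha^i\Big):\alpha\in\mathbb F_q\Big\}.$$

For fixed $z$, the $q$ curves $C(z,j)$ partition $U$. For $S\subseteq U$ let

$$\Lambda(S)=\{z : C(z,j)\subseteq S\text{ for some }j\}.$$

**Lemma 4.3.** *If $|S|\le\ell q$, then $|\Lambda(S)|<2\ell$, and $\Lambda(S)$ can be computed in time polynomial in $\ell$.*

*Proof.* Curves of different strings share at most $a$ points. Hence curves of $2\ell$ different strings together contain at least $2\ell q-a\ell(2\ell-1)>\ell q$ points, which gives the bound. Since $q>\sqrt{a\ell q}$, (T3) finds all polynomials of degree at most $a$ whose graphs lie in $S$. We keep those whose nonconstant coefficients are $0$ or $1$. ∎

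Identify an assignment to variables $(x_u)_{u\in U}$ with a set $x\subseteq U$.

- The set $x$ is *light* if $|x|=1$.
- The set $x$ is *heavy* if $S=U\setminus x$ has at most $\ell q$ elements and $\Lambda(S)$ contains no solution.

No set is both light and heavy, because $q^2-1>\ell q$.

Let $V$ be the following circuit, with inputs $x$ and $y_1,\dots,y_{2\ell}$. It accepts if $x$ is light. It also accepts if $|U\setminus x|\le\ell q$ and $\varphi(z,y_i)=0$ whenever $z$ is the $i$-th element of $\Lambda(U\setminus x)$. By Lemma 4.3, $V$ can be constructed in time polynomial in $\ell$.

Let $\Gamma$ be the formula given by Lemma 4.2 for $V$. Then $x$ extends to a satisfying assignment of $\Gamma$ exactly when $x$ is light or heavy.

Take $q-1$ disjoint copies $(x^i,w^i)$ of the variables of $\Gamma$, called *blocks*. Define

$$\Psi=\bigwedge_{i=1}^{q-1}\Gamma(x^i,w^i),\qquad f=\neg\Psi\ \vee\ [\text{every }x^i\text{ is light}].$$

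The function $f$ has $n=\mathrm{poly}(\ell)$ variables and can be evaluated in time polynomial in $\ell$.

**Proposition 4.4.** *If $\varphi$ has a solution, then $f$ has a DNF formula with $\mathrm{poly}(\ell)$ terms.*

*Proof.* Let $z$ be a solution. The negation of $\Psi$ is a DNF formula of polynomial size. We claim that

$$f=\neg\Psi\ \vee\ \bigvee_{j\in\mathbb F_q}\ \bigwedge_{i=1}^{q-1}\ \bigwedge_{u\in C(z,j)}\neg x^i_u .$$

It suffices to consider points that satisfy $\Psi$, where each $x^i$ is light or heavy.

If all the $x^i$ are light, their $q-1$ elements miss one of the $q$ disjoint curves $C(z,j)$. The term for that $j$ is true.

If some $x^i$ is heavy, then $z\notin\Lambda(U\setminus x^i)$. So $x^i$ meets every curve $C(z,j)$, and all $q$ terms are false. ∎

### 4.3 Decoding a hypothesis

**Proposition 4.5.** *There is a polynomial time algorithm* **Decode** *that maps every DNF formula $g$ over the variables of $f$ to a set of fewer than $2\ell$ strings. If $g$ represents $f$ and has at most $e^{\ell/2}$ terms, then this set contains a solution.*

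*Proof.* Define a distribution $\mu_0$ on one block as follows. Choose $u\in U$ uniformly and set $x=\{u\}$. Compute $w$ from $x$ and the all-zero $y$ by Lemma 4.2, and complement $w$ with probability $1/2$. Under $\mu_0$ each auxiliary variable is an unbiased bit, and each $x_u$ is true with probability $1/q^2$.

Let $\mu$ be the product of $q-1$ copies of $\mu_0$. Every point in the support of $\mu$ satisfies both $\Psi$ and $f$.

Write a term as $t=t_1\wedge\dots\wedge t_{q-1}$, where $t_i$ contains the literals of block $i$. The probability that $t$ is true is $\mu(t)=\prod_i\mu_0(t_i)$. It can be computed exactly, since $\mu_0$ has only $2q^2$ outcomes.

The algorithm selects a term $t$ of $g$ that maximizes $\mu(t)$, and then a block $i$ that maximizes $\mu_0(t_i)$. If $g$ has no term, or if $\mu_0(t_i)<1-\ell/q$, it returns the empty set.

Otherwise $\mu_0(t_i)\ge1-\ell/q>1/2$. So $t_i$ contains no auxiliary literal and no positive literal. Thus $t_i=\bigwedge_{u\in S}\neg x^i_u$ for some $S\subseteq U$. From $\mu_0(t_i)=1-|S|/q^2$ we get $|S|\le\ell q$. The algorithm returns $\Lambda(S)$.

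Now assume that $g$ represents $f$ and has at most $e^{\ell/2}$ terms. Its terms cover the support of $\mu$, so $\mu(t)\ge e^{-\ell/2}$. Since

$$(1-\ell/q)^{q-1}\le e^{-\ell(q-1)/q}\le e^{-\ell/2},$$

the selected block has $\mu_0(t_i)\ge1-\ell/q$. Hence the algorithm returns $\Lambda(S)$.

Suppose that $\Lambda(S)$ contains no solution. Then $U\setminus S$ is heavy. Take a point in the support of $\mu$ that satisfies $t$. In block $i$, replace $x^i$ by $U\setminus S$, and replace $w^i$ so that $\Gamma$ holds. The new point still satisfies $t$ and $\Psi$, but it has a heavy block. So $g$ is true there and $f$ is false, a contradiction. ∎

### 4.4 Extracting a string from a learner

If we knew a characteristic sample for $f$, we could run the learner and decode its output. The next lemma dispenses with this knowledge.

Like Lemma 3.1, it compares samples by taking their union. It is a version for lists of Cai's theorem that $\mathsf S_2^p\subseteq\mathsf{ZPP}^{\mathsf{NP}}$ [Cai07]. The averaging step resembles Ko's argument for selective sets [Ko83].

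**Lemma 4.6.** *Let a circuit compute a map $F$ from sets of at most $(R+1)M$ points of $\{0,1\}^n$ to sets of at most $R$ strings of $\{0,1\}^a$. Suppose there are a nonempty set $X^*$ of at most $M$ points and a string $z^*$ such that $z^*\in F(X)$ for every $X\supseteq X^*$ in the domain of $F$.*

*Then a randomized algorithm with a SAT oracle prints a list that contains $z^*$ with probability at least $1/2$. Its running time is polynomial in $n,a,R,M$ and the size of the circuit, whether or not $X^*$ and $z^*$ exist.*

*Proof.* A *claim* is a pair $(X,z)$, where $X$ is an $M$-tuple of points and $z\in\{0,1\}^a$. We also regard $X$ as a set. There are $2^N$ claims, where $N=nM+a$. A claim $(X,z)$ *withstands* the claims $(X_1,z_1),\dots,(X_R,z_R)$ if

$$z\notin\{z_1,\dots,z_R\}\quad\text{and}\quad z\in F(X\cup X_1\cup\dots\cup X_R).$$

Among any $R+1$ claims, at least one does not withstand the other $R$. Otherwise the value of $F$ on their union would contain $R+1$ distinct strings.

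Let $W_0$ be the set of all claims. In round $i$ the algorithm stops if $W_i$ is empty. Otherwise it draws $R$ independent uniform claims from $W_i$ and prints their strings. It lets $W_{i+1}$ consist of the claims in $W_i$ that withstand the drawn claims. It runs for at most $(R+1)(N+2)$ rounds.

Each $W_i$ is defined by a circuit of polynomial size. So emptiness can be tested with the oracle, and the draws can be made by (T1) with total failure probability at most $1/4$. We analyze the process with perfect draws.

Imagine one additional independent uniform claim from $W_i$. By symmetry among the $R+1$ claims, it fails to withstand the others with probability at least $1/(R+1)$. Therefore

$$\mathbb E\big[\,|W_{i+1}|\ \big|\ W_i\,\big]\le\Big(1-\frac1{R+1}\Big)|W_i|.$$

The final set has expected cardinality at most $2^Ne^{-(N+2)}<1/4$. It is therefore empty with probability at least $3/4$.

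The claim $(X^*,z^*)$ always satisfies the second condition of withstanding. It can therefore be removed only in a round in which $z^*$ is printed. Allowing for failed draws, $z^*$ is printed with probability at least $1/2$. ∎

### 4.5 The collapse

*Proof of Theorem 4.1.* Let $\mathbf L$ be the assumed learner. We decide whether a given circuit $\varphi_0(z,y)$ has a solution.

Let $\varphi$ be the conjunction of $\varphi_0$ with a random system of equations in $z$ from (T2). Every solution of $\varphi$ is a solution of $\varphi_0$. If $\varphi_0$ has a solution, then with probability at least $1/(8a)$ the circuit $\varphi$ has exactly one, say $z^*$.

Construct $f$ from $\varphi$ and a parameter $\ell$. By Proposition 4.4 there is a fixed polynomial $M=M(\ell)$ such that, if $\varphi$ has a solution, $f$ has a nonempty characteristic sample with at most $M$ examples.

On samples with at most $(2\ell+1)M$ examples, $\mathbf L$ outputs formulas with $\mathrm{poly}(\ell)$ terms. This is at most $e^{\ell/2}$ once $\ell$ exceeds a constant $\ell_0$. We take $\ell$ to be the least integer exceeding $\ell_0$, $a$ and the size of $\varphi$.

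For a set $X$ of at most $(2\ell+1)M$ points, define

$$F(X)=\mathbf{Decode}\big(\mathbf L(\{(x,f(x)):x\in X\})\big).$$

A circuit for $F$ can be constructed in polynomial time. Suppose $z^*$ is the only solution of $\varphi$, and let $X^*$ be the set of points of the characteristic sample. By Proposition 4.5, $z^*\in F(X)$ whenever $X\supseteq X^*$.

Run the algorithm of Lemma 4.6 with $R=2\ell$. Use the SAT oracle to test each printed string, and accept if one is a solution of $\varphi_0$. This procedure never accepts when there is no solution. Otherwise it accepts with probability at least $1/(16a)$. Repetition gives $\Sigma_2^p\subseteq\mathsf{BPP}^{\mathsf{NP}}$.

If $\mathbf L$ takes advice, we supply its advice for all the polynomially many relevant values of $n$ and $|T|$. Amplifying and fixing the random bits then gives $\Sigma_2^p\subseteq\mathsf P^{\mathsf{NP}}/\mathrm{poly}$. Both conclusions follow from (T5). ∎

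## 5 Replacing an oracle by a teacher

An adversary who adds examples cannot hide a witness that the teacher has supplied, and cannot produce a witness for a false statement. The teacher can therefore stand in for a SAT oracle. This is the idea behind the inclusion $\mathsf P^{\mathsf{NP}}\subseteq\mathsf S_2^p$ [RS98].

In [AF24] the teacher writes a whole text into one example. Here an example has only $n$ bits, so a witness must be spread over many examples, which the adversary can mix with forged pieces. We first deal with this difficulty.

### 5.1 Writing strings into a sample

**Lemma 5.1.** *There is a constant $n_0$ such that the following holds for $n\ge n_0$ and $1\le m\le2^{n/10}$. Each $y\in\{0,1\}^m$ can be assigned a set $E(y)$ of $\mathrm{poly}(n,m)$ points of $\{0,1\}^n$ so that, given $n$, $m$ and a set $X$ of at most $2^{n/10}$ points, all $y\in\{0,1\}^m$ with $E(y)\subseteq X$ can be listed in time $\mathrm{poly}(n,m,|X|)$.*

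*Proof.* Apply (T4) with $k=m+n$ and $K=2^{\lfloor n/4\rfloor}$. The number of right vertices is $O(((m+n)n)^4)\cdot2^{n/2}$, which is at most $2^n$ for large $n$. We may thus regard the right vertices as points.

For a string $u$ of length at most $m$, let $N(u)$ be the neighborhood of the left vertex $u0^{k-|u|}$. Let $E(y)$ be the union of $N(u)$ over the nonempty prefixes $u$ of $y$.

At most $2|X|$ left vertices have all their neighbors in $X$. Indeed, $2|X|+1\le K$ for large $n$, and any $2|X|+1$ left vertices have more than $|X|$ neighbors.

Start with the list containing the empty string. In each of $m$ steps, extend every listed string by one bit in both ways, and keep the extensions $u$ with $N(u)\subseteq X$. Every such list has at most $2|X|$ elements, and the last one is the required list. ∎

### 5.2 Simulating a query algorithm

A *SAT-aided algorithm* for $\mathbb C$ with hypotheses in $\mathbb H$ is a deterministic algorithm $\mathbf A$ with input $(1^n,1^b)$ and a SAT oracle. It may ask equivalence queries about an unknown function $f$ on $\{0,1\}^n$. Such a query is an arbitrary circuit, and the answer is either "yes" or a point where the circuit differs from $f$. We require the following.

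- Whatever the answers, $\mathbf A$ halts within $p(n+b)$ steps, for a fixed nondecreasing polynomial with $p(k)\ge k$.
- When the answers are truthful, $\mathbf A$ either gives up or outputs a hypothesis in $\mathbb H$ that represents $f$. It does not give up if $f$ has size at most $b$ in $\mathbb C$.

Advice for $\mathbf A$, when allowed, depends only on $n$ and $b$.

Lemma 5.1 does not apply to exponentially large samples. On such samples, however, a polynomial time learner has exponential time at its disposal. Call a learner *slow* if it runs in time $2^{O(n)}$.

**Theorem 5.2.** *Suppose that $\mathbb C$ has a SAT-aided algorithm and has concise characteristic samples for a slow learner, both with hypotheses in $\mathbb H$. Then $\mathbb C$ is identifiable by $\mathbb H$. If either algorithm takes advice, the conclusion holds with advice.*

**The learner.** If $n<n_0$ or $|T|>2^{n/10}$, run the slow learner. Otherwise let $X$ be the set of points of $T$. Simulate $\mathbf A(1^n,1^b)$ for $b=1,\dots,|T|$, as long as $p(n+b)\le2^{n/10}$, answering queries as follows.

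- For a SAT query with $m$ variables, list the strings $y\in\{0,1\}^m$ with $E(y)\subseteq X$. Answer "satisfiable" if and only if one of them satisfies the query.
- For an equivalence query, return the least point of $T$ on which the circuit disagrees with the label. If there is none, answer "yes".

Return the first hypothesis that a simulation outputs, provided it is consistent with $T$. In every other case return the default hypothesis.

**The sample.** Let $b^*$ be the maximum of $1$ and the size of $f$. If $n<n_0$ or $p(n+b^*)>2^{n/10}$, let $T_f$ be the whole truth table of $f$.

Otherwise run $\mathbf A(1^n,1^b)$ for $b=1,\dots,b^*$, with truthful answers and least counterexamples. The sample $T_f$ consists of the following points, labeled by $f$:

1. the points of a concise characteristic sample for the slow learner;
2. all counterexamples returned in these runs;
3. for each satisfiable SAT query in these runs, the set $E(y)$ for one satisfying assignment $y$;
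4. any $b^*$ distinct points.

*Proof of Theorem 5.2.* The learner always returns a consistent hypothesis. It runs in polynomial time, because it calls the slow learner only when $n$ is bounded or $2^n<|T|^{10}$.

If $T_f$ is the truth table, it has at most $\max(2^{n_0},p(n+b^*)^{10})$ examples, and every consistent hypothesis represents $f$. In the other case $T_f$ also has polynomial size, by Lemma 5.1. Let $T\supseteq T_f$ be consistent with $f$. If $|T|>2^{n/10}$, the slow learner returns a correct hypothesis by part (1).

Suppose that $|T|\le2^{n/10}$. We show by induction on the steps that, for $b\le b^*$, the simulation reproduces the truthful run.

- An unsatisfiable SAT query has no satisfying assignment to find. For a satisfiable one, an assignment is found by part (3) and Lemma 5.1.
- A circuit that represents $f$ agrees with $T$. For any other queried circuit, the least counterexample in $\{0,1\}^n$ lies in $T$ by part (2), and so is the least counterexample in $T$.

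By part (4) we have $b^*\le|T|$. Hence some simulation with $b\le b^*$ outputs a hypothesis, and the first such output represents $f$.

If $\mathbf A$ takes advice, the learner is given that advice for every $b\le|T|$, together with any advice for the slow learner. ∎

## 6 Positive results from majority votes

We now supply the two algorithms that Theorem 5.2 requires.

### 6.1 A SAT-aided algorithm for every class

The exact majority vote used in [AF24] ranges over exponentially many concepts. Bshouty et al. [BCG+96] replaced it by a vote of random consistent concepts, drawn with an $\mathsf{NP}$ oracle. The teacher must be able to predict the learner, so we need a deterministic form of their algorithm.

**Proposition 6.1.** *Every class $\mathbb C$ has a SAT-aided algorithm with advice, whose hypotheses are majority votes of representations in $\mathbb C$. Under (D) no advice is needed.*

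*Proof.* Let $S$ be a list of at most $3(b+1)$ labeled examples. Let $W(S)$ be the set of representations of length at most $b$ that are consistent with $S$. When $W(S)$ is nonempty, let $c_{S,r}$ be the output of the sampler (T1) for $W(S)$, with random bits $r$ and failure probability at most $1/16$. On failure, let $c_{S,r}$ be the empty string.

Call $(S,x,v)$ *decisive* if more than three quarters of $W(S)$ take the value $v$ at $x$. In that case

$$\Pr_r[c_{S,r}(x)=v]\ge\tfrac34\cdot\tfrac{15}{16}>0.7 .$$

Call a list $r_1,\dots,r_K$ *good* if, for every decisive $(S,x,v)$, more than half of the $c_{S,r_i}$ take the value $v$ at $x$.

By Hoeffding's inequality, a random list fails for a given triple with probability at most $e^{-0.08K}$. There are $2^{O(nb)}$ triples. So a good list exists with $K=O(nb)$, and it serves as the advice.

Under (D), the generator of Section 2 computes a good list. This is because each map $r\mapsto c_{S,r}(x)$ has a SAT-oracle circuit of size $\mathrm{poly}(n,b)$.

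The algorithm starts with $S$ empty. While $W(S)$ is nonempty, it asks an equivalence query with the majority vote of $c_{S,r_1},\dots,c_{S,r_K}$. On "yes" it outputs this vote. On a counterexample $x$ it appends $x$ to $S$, with the label opposite to the vote. If $W(S)$ becomes empty, it gives up.

Because the list is good, each counterexample leaves at most three quarters of $W(S)$. Initially $|W(S)|<2^{b+1}$, and $(3/4)^3<1/2$. So there are at most $3(b+1)$ counterexamples. If the target has size at most $b$, its representation never leaves $W(S)$, and the algorithm does not give up. ∎

### 6.2 A slow learner for DNF formulas

Majority votes over all small DNF formulas cannot be computed by enumeration in time $2^{O(n)}$. We use Littlestone's Winnow algorithm [Lit88] on individual terms instead.

**Proposition 6.2.** *There is a slow learner with DNF hypotheses for which every $s$-term DNF formula has a characteristic sample with at most $4ns+1$ examples.*

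*Proof.* Give each of the $3^n$ satisfiable terms weight $1$. The current hypothesis is true at $x$ if the terms covering $x$ have total weight at least $3^n$.

While the hypothesis errs on $T$, take the least point $x$ of $T$ on which it errs. If $x$ is positive, double the weights of the terms covering it. If $x$ is negative, set those weights to zero. At the end, output the DNF formula with one term for each point where the hypothesis is true.

Suppose $T$ is consistent with a formula of $s$ terms. No term of that formula is ever set to zero. Each positive update doubles one of these terms, and a term is doubled only while its weight is below $3^n$. Hence there are at most $2ns$ positive updates.

The total weight starts at $3^n$. It grows by less than $3^n$ at a positive update and drops by at least $3^n$ at a negative one. So there are at most $2ns+1$ negative updates.

Every sample is consistent with a formula of at most $2^n$ terms, so the running time is $2^{O(n)}$.

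For an $s$-term formula $f$, run the learner on its truth table and collect the examples used for updates. There are at most $4ns+1$ of them. Any sample that contains them and is consistent with $f$ produces the same run. ∎

### 6.3 Teaching DNF formulas

**Theorem 6.3.** *With advice, $\mathbb{DNF}$ is identifiable by majority votes of DNF formulas. Under (D) the same holds without advice.*

*Proof.* Apply Theorem 5.2 to the algorithms of Propositions 6.1 and 6.2. A single DNF formula is a majority vote of a list of length one. ∎

The next theorem shows that a complexity assumption in Theorem 4.1 is unavoidable, and that the one used is nearly the weakest possible.

**Theorem 6.4.** *If $\mathsf{PH}=\mathsf P^{\mathsf{NP}}$, then $\mathbb{DNF}$ is identifiable by $\mathbb{DNF}$.*

*Proof.* The collapse implies (D), by Kannan's argument [Kan82]. For large $m$, counting shows that some function on $m$ bits has no SAT-oracle circuit of size $2^{m/2}$. The lexicographically first such truth table can be found in time $2^{O(m)}$ with an oracle in $\mathsf{PH}$. Under the collapse a SAT oracle suffices.

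So Proposition 6.1 gives a SAT-aided algorithm for $\mathbb{DNF}$ without advice. We modify its last step. Before it outputs a majority vote $H$, it searches for a DNF representation of length at most $b$ equivalent to $H$. It outputs that representation, or gives up if there is none.

This is a prefix search with a $\Sigma_2^p$ oracle. Under the collapse it takes polynomial time with a SAT oracle. The modified algorithm has DNF hypotheses, as does the slow learner of Proposition 6.2. Theorem 5.2 now applies. ∎

**Corollary 6.5.** *Under (D), $\mathbb{DNF}$ is identifiable by $\mathbb{DNF}$ if and only if $\mathsf{PH}=\mathsf P^{\mathsf{NP}}$.*

*Proof.* Combine Theorems 4.1 and 6.4 with $\mathsf{BPP}^{\mathsf{NP}}=\mathsf P^{\mathsf{NP}}$. ∎

### 6.4 General classes

Proposition 6.1 holds for every class. With unrestricted hypotheses, it is therefore only the slow learner that can be missing.

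**Theorem 6.6.** *A class is identifiable by circuits with advice if and only if it has concise characteristic samples for a slow learner with advice and circuit hypotheses. Under (D), the equivalence also holds without advice on either side.*

*Proof.* A sample has at most $2^n$ examples, so every polynomial time learner is slow. The converse follows from Theorem 5.2 and Proposition 6.1. ∎

The condition does not hold for every class, under the cryptographic assumption used for natural proofs [RR97].

**Proposition 6.7.** *Suppose there are distributions on $n$-input circuits of size $\mathrm{poly}(n)$ with the following property. For every $c$ and all large $n$, no circuit of size $2^{cn}$ distinguishes their truth tables from uniformly random tables with advantage $1/4$. Then the class of circuits is not identifiable by circuits, even with advice.*

*Proof.* Suppose it is. Given a truth table, choose a uniform point $x$ and run the learner on all the other entries. Accept if its hypothesis predicts the entry at $x$ correctly. This test takes time $2^{O(n)}$.

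A random table is accepted with probability $1/2$. The table of a polynomial size circuit is accepted whenever $x$ lies outside its characteristic sample, which has probability $1-o(1)$. Fixing the best $x$ and the advice gives a distinguishing circuit, a contradiction. ∎

## 7 Discussion

We have studied whether DNF formulas are identifiable in the limit using polynomial time and data. With DNF hypotheses they are not, unless the polynomial hierarchy collapses, and under (D) identifiability is equivalent to $\mathsf{PH}=\mathsf P^{\mathsf{NP}}$. With majority votes of DNF formulas they are identifiable, given advice or (D). Thus the teacher can convey the function exactly, while the learner remains unable to select a small DNF formula for it.

We have not removed both the advice and (D) from Theorem 6.3. Whether a uniform learner exists unconditionally remains open. It is also open whether the gap between the collapses in Theorems 4.1 and 6.4 can be closed without (D).

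Finally, Theorem 6.6 reduces the teaching of other classes, such as circuits of constant depth, to the design of learners that may spend time polynomial in the length of the truth table. It would be interesting to locate the boundary between Proposition 6.2 and Proposition 6.7.

## References

- [ABF+08] M. Alekhnovich, M. Braverman, V. Feldman, A. Klivans, T. Pitassi. The complexity of properly learning simple concept classes. *J. Comput. Syst. Sci.* 74, 2008.
- [AF24] D. Angluin, D. Fisman. Constructing concise characteristic samples for acceptors of omega regular languages. *Log. Methods Comput. Sci.* 20(4:10), 2024.
- [BCG+96] N. Bshouty, R. Cleve, R. Gavaldà, S. Kannan, C. Tamon. Oracles and queries that are sufficient for exact learning. *J. Comput. Syst. Sci.* 52, 1996.
- [BF72] J. Barzdin, R. Freivalds. On the prediction of general recursive functions. *Soviet Math. Dokl.* 13, 1972.
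- [BGP00] M. Bellare, O. Goldreich, E. Petrank. Uniform generation of NP-witnesses using an NP-oracle. *Inf. Comput.* 163, 2000.
- [Cai07] J.-Y. Cai. $\mathsf S_2^p\subseteq\mathsf{ZPP}^{\mathsf{NP}}$. *J. Comput. Syst. Sci.* 73, 2007.
- [dlH97] C. de la Higuera. Characteristic sets for polynomial grammatical inference. *Mach. Learn.* 27, 1997.
- [Fel09] V. Feldman. Hardness of approximate two-level logic minimization and PAC learning with membership queries. *J. Comput. Syst. Sci.* 75, 2009.
- [GM96] S. Goldman, H. D. Mathias. Teaching a smarter learner. *J. Comput. Syst. Sci.* 52, 1996.
- [Gol78] E. M. Gold. Complexity of automaton identification from given data. *Inf. Control* 37, 1978.
- [GS99] V. Guruswami, M. Sudan. Improved decoding of Reed–Solomon and algebraic-geometry codes. *IEEE Trans. Inf. Theory* 45, 1999.
- [GUV09] V. Guruswami, C. Umans, S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh–Vardy codes. *J. ACM* 56, 2009.
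- [HKSS12] L. Hellerstein, D. Kletenik, L. Sellie, R. Servedio. Tight bounds on proper equivalence query learning of DNF. *COLT*, 2012.
- [ISW03] Y. Ishai, A. Sahai, D. Wagner. Private circuits: securing hardware against probing attacks. *CRYPTO*, 2003.
- [Kan82] R. Kannan. Circuit-size lower bounds and non-reducibility to sparse sets. *Inf. Control* 55, 1982.
- [KL80] R. Karp, R. Lipton. Some connections between nonuniform and uniform complexity classes. *STOC*, 1980.
- [Ko83] K. Ko. On self-reducibility and weak P-selectivity. *J. Comput. Syst. Sci.* 26, 1983.
- [KS04] A. Klivans, R. Servedio. Learning DNF in time $2^{\tilde O(n^{1/3})}$. *J. Comput. Syst. Sci.* 68, 2004.
- [KvM02] A. Klivans, D. van Melkebeek. Graph nonisomorphism has subexponential size proofs unless the polynomial-time hierarchy collapses. *SIAM J. Comput.* 31, 2002.
- [Lit88] N. Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. *Mach. Learn.* 2, 1988.
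- [LSW06] H. Lee, R. Servedio, A. Wan. DNF are teachable in the average case. *COLT*, 2006.
- [Mat97] H. D. Mathias. A model of interactive teaching. *J. Comput. Syst. Sci.* 54, 1997. Preliminary version: DNF – if you can't learn 'em, teach 'em, *COLT*, 1995.
- [RR97] A. Razborov, S. Rudich. Natural proofs. *J. Comput. Syst. Sci.* 55, 1997.
- [RS98] A. Russell, R. Sundaram. Symmetric alternation captures BPP. *Comput. Complexity* 7, 1998.
- [Siv99] D. Sivakumar. On membership comparable sets. *J. Comput. Syst. Sci.* 59, 1999.
- [Uma99] C. Umans. Hardness of approximating $\Sigma_2^p$ minimization problems. *FOCS*, 1999.
- [VV86] L. Valiant, V. Vazirani. NP is as easy as detecting unique solutions. *Theor. Comput. Sci.* 47, 1986.
- [Zac88] S. Zachos. Probabilistic quantifiers and games. *J. Comput. Syst. Sci.* 36, 1988.
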